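\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\rto}{\rightarrowtail}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\ulim}{\lim\nolimits_{\omega}}

\title{A Short Construction of Limits for\\ Quotient-convergent Submodular Setfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Bérczi, Borbényi, Lovász and Tóth proved that every quotient-convergent sequence of increasing submodular setfunctions has an increasing submodular limit on the Borel sets of the Cantor set. We give a one-page proof whose only tool is the limit of a bounded sequence along an ultrafilter. It needs no towers, inverse limits or capacities, and it applies to arbitrary bounded setfunctions. In a supplement, we show without Choquet's capacitability theorem that an increasing submodular limit can be replaced by one that is continuous from below.
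\end{abstract}

\section{Introduction}
\label{sec:intro}

A large combinatorial structure can be studied by partitioning it into a bounded number of classes in all possible ways, and recording a few numbers for each partition. Requiring these sets of records to converge leads to right-convergence of dense graphs and to local-global convergence of bounded-degree graphs; see~\cite{Lov,HLS}. In each such theory, one of the first tasks is to find a single object that represents the limit.

Bérczi, Borbényi, Lovász and Tóth~\cite{BBLT} brought this point of view to matroids and submodular setfunctions under the name of \emph{quotient-convergence}. Their main theorem represents the limit of increasing submodular setfunctions by a setfunction of the same kind on the Borel sets of the Cantor set. Later work has supplied further convergent sequences~\cite{BBLT2}, graphings representing the limits of cycle matroids of bounded-degree graphs~\cite{CLXZ}, and a theory of measurable matroids~\cite{BIS}.

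To our knowledge, the only proof of the general theorem is the original one. It arranges limiting quotients into a tower by taking common lifts, and passes to the inverse limit to get a setfunction on clopen sets. This is extended first to compact sets and then to Borel sets. The extension brings in new partitions, and the capacitability theorem of Choquet~\cite{Choquet} is used to approximate them by clopen ones.

Ultrafilters offer another well-known route to limit objects. Elek and Szegedy~\cite{ES} used them for hypergraphs. Closest to our argument is the compactness theorem of Abért and Elek~\cite{AE} for measure preserving actions, in which an ultraproduct realizes Hausdorff limits of sets of partition statistics; see also~\cite{Carderi}. There the ultraproduct is not a standard Borel space, and returning to one is a separate step. Ultrafilter limits of finite increasing setfunctions also occur in the work of Mi\v{s}\'ik and J.~T.~Tóth~\cite{MT} on generalized asymptotic densities.

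\medskip

In this paper, we prove the theorem of~\cite{BBLT} by writing down the limit in one formula (Section~\ref{sec:limit}). We replace the members of the sequence by finite quotients $\psi_n$, place their ground sets $V_n$ disjointly in the Cantor set, and put
\[
\fg(X)=\ulim\psi_n(X\cap V_n).
\]
Since countable sets are Borel, a Borel partition can be prescribed freely on every $V_n$. So the quotients of $\fg$ are exactly the ultralimits of quotients of the $\psi_n$, and there is nothing to extend or to transfer to another space. The replacement by finite quotients is the argument that~\cite{BBLT} uses for the soficity question, and we repeat it in full. As a by-product, we get Borel limits for sequences that are neither increasing nor submodular.

Different limits of one sequence may look quite unlike each other. The one built in~\cite{BBLT} uses no ultrafilter and is continuous from below, although this property is not part of the theorem. Ours is not continuous from below unless it is zero. For the reader who needs this property, Section~\ref{sec:below} recovers it, again without the capacitability theorem. That section plays no role in the proof of the main theorem.

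\section{Quotient-convergence}
\label{sec:defs}

We follow the terminology of~\cite{BBLT}. Write $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. Let $C=\{0,1\}^{\N}$ be the Cantor set and $\cB(C)$ the family of its Borel subsets. By a \emph{setfunction} on a set-algebra $(J,\cB)$ we mean a map $\fg\colon\cB\to\R$ with $\fg(\emptyset)=0$. It is \emph{increasing} if $\fg(X)\le\fg(Y)$ whenever $X\subseteq Y$, and \emph{submodular} if
\[
\fg(X\cap Y)+\fg(X\cup Y)\le\fg(X)+\fg(Y)\qquad(X,Y\in\cB).
\]
An increasing setfunction is bounded, since its values lie in $[0,\fg(J)]$.

\subsection{Quotient sets}

A map $F$ from $J$ to a finite set $V$ is \emph{measurable} if its fibers belong to $\cB$. The setfunction $\fg\circ F^{-1}$ on the subsets of $V$ is then a \emph{quotient} of $\fg$. Preimages respect unions and intersections, so both monotonicity and submodularity pass to quotients. The quotients with $V=[k]$ form the \emph{$k$-quotient set} $Q_k(\fg)\subseteq\R^{2^k}$, whose closure is denoted by $\overline Q_k(\fg)$.

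Let $\dH$ be the Hausdorff distance of nonempty subsets of a Euclidean space. A sequence $(\fg_n\colon n\in\N)$ of setfunctions, each on its own set-algebra, is \emph{quotient-convergent} if $(Q_k(\fg_n)\colon n\in\N)$ is Cauchy with respect to $\dH$ for each $k$. We write $\fg_n\rto\fg$ if $\dH(Q_k(\fg_n),Q_k(\fg))\to0$ for each $k$.

\subsection{Ultralimits}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. For every bounded sequence $(a_n\colon n\in\N)$ in a Euclidean space there is a unique point $a=\ulim a_n$ such that $\{n\mid\|a_n-a\|<\eps\}\in\omega$ for all $\eps>0$. This \emph{ultralimit} is linear in the sequence, can be computed coordinatewise, and lies in every closed set that contains all but finitely many terms. In particular, it preserves non-strict linear inequalities.

\section{Construction of the limit object}
\label{sec:limit}

Our goal is the following result, which is Theorem~3.1 of~\cite{BBLT}.

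\begin{thm}[Bérczi, Borbényi, Lovász and Tóth]\label{thm:main}
For $n\in\N$, let $\fg_n$ be an increasing submodular setfunction on an arbitrary set-algebra $(J_n,\cB_n)$. If the sequence $(\fg_n\colon n\in\N)$ is quotient-convergent, then $\fg_n\rto\fg$ for some increasing submodular setfunction $\fg\colon\cB(C)\to\R$.
\end{thm}

We first make the ground sets finite (Section~\ref{sec:finite}), and then take the ultralimit (Section~\ref{sec:borel}).

\subsection{Reduction to finite ground sets}
\label{sec:finite}

The argument for the next lemma is that of~\cite[Theorem~4.1]{BBLT}.

\begin{lem}\label{lem:finite}
For every bounded setfunction $\fg$ on a set-algebra and every $n\in\N$, there is a quotient $\psi$ of $\fg$ on a finite set such that $\dH(Q_k(\psi),Q_k(\fg))\le1/n$ for all $k\le n$.
\end{lem}

\begin{proof}
Each of the bounded sets $Q_1(\fg),\dots,Q_n(\fg)$ contains a finite $(1/n)$-net. List the points of all these nets as $\fg\circ F_1^{-1},\dots,\fg\circ F_r^{-1}$. The map $F=(F_1,\dots,F_r)$ into a finite product set is measurable; let $\psi=\fg\circ F^{-1}$. Every quotient of $\psi$ is a quotient of $\fg$, and the coordinate projections show that every point of the nets is a quotient of $\psi$.
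\end{proof}

\subsection{Limit object on the Borel sets}
\label{sec:borel}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Cauchy condition for $k=1$ shows that the numbers $\fg_n(J_n)$ converge, so the $\fg_n$ are uniformly bounded. Apply Lemma~\ref{lem:finite} to $\fg_n$ and $n$ to get a quotient $\psi_n$ on a finite set $V_n$. Then $(\psi_n\colon n\in\N)$ is quotient-convergent too, and any limit of it is a limit of $(\fg_n\colon n\in\N)$.

By renaming their elements, we may take $V_1,V_2,\dots$ to be pairwise disjoint subsets of $C$. Define
\begin{equation}\label{eq:limit}
\fg(X)=\ulim\psi_n(X\cap V_n)\qquad(X\in\cB(C)).
\end{equation}
Each setfunction $X\mapsto\psi_n(X\cap V_n)$ is increasing and submodular, and hence so is $\fg$.

Fix $k$, and write $A_n=Q_k(\psi_n)$. If $F\colon C\to[k]$ is a Borel map and $F_n$ is its restriction to $V_n$, then~\eqref{eq:limit} gives $\fg\circ F^{-1}=\ulim\psi_n\circ F_n^{-1}$. Moreover, every sequence of maps $F_n\colon V_n\to[k]$ arises in this way: their union, extended by the value $1$ to the rest of $C$, is constant outside a countable set and therefore Borel. Thus
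\begin{equation}\label{eq:profile}
Q_k(\fg)=\{\ulim a_n\mid a_n\in A_n\text{ for all }n\in\N\}.
\end{equation}

Let $\eps>0$. For every sufficiently large $m$ we have $\dH(A_m,A_n)<\eps$ for all $n\ge m$; fix such an $m$. The closed set $\{x\mid\operatorname{dist}(x,A_m)\le\eps\}$ contains $A_n$ for all $n\ge m$, so it contains $Q_k(\fg)$ by~\eqref{eq:profile}. Conversely, given $a\in A_m$, choose points $a_n\in A_n$ with $\|a_n-a\|\le\eps$ for all $n\ge m$. By~\eqref{eq:profile}, their ultralimit is a point of $Q_k(\fg)$, and it is within distance $\eps$ of $a$. Hence $\dH(A_m,Q_k(\fg))\le\eps$. This proves $\psi_n\rto\fg$, and so $\fg_n\rto\fg$.
\end{proof}

The same proof gives somewhat more.

\begin{cor}\label{cor:general}
Every quotient-convergent sequence of bounded setfunctions $\fg_n$ has a limit $\fg\colon\cB(C)\to\R$ whose quotient sets $Q_k(\fg)$ are all closed. If every $\fg_n$ is submodular, or every $\fg_n$ is increasing, then this limit has the same property.
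\end{cor}

\begin{proof}
Each value of $\fg_n$ is a coordinate of a point of $Q_2(\fg_n)$. A Cauchy sequence of bounded sets has a bounded union, so the $\fg_n$ are uniformly bounded. Beyond this bound, the proof above used monotonicity and submodularity only to pass each of them on to $\fg$. Finally, if $a\in\overline Q_k(\fg)$, then $\operatorname{dist}(a,A_n)\to0$. So $a$ is the ordinary limit of some points $a_n\in A_n$, and $a\in Q_k(\fg)$ by~\eqref{eq:profile}.
\end{proof}

\begin{ex}[Uniform measures]
Let $\fg_n=\psi_n$ be the uniform probability measure on an $n$-element set $V_n$. Then $\fg(X)=\ulim|X\cap V_n|/n$ is a finitely additive density carried by a countable set. By~\eqref{eq:profile}, its quotients on $[k]$ are exactly the probability measures on $[k]$. So it has the same quotient sets as the Lebesgue measure on $[0,1]$, although no countably additive measure had to be constructed.
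\end{ex}

\section{Continuity from below}
\label{sec:below}

A setfunction $\psi$ on a sigma-algebra is \emph{continuous from below} if $\psi(\cup_nX_n)=\lim_n\psi(X_n)$ whenever $X_1\subseteq X_2\subseteq\dots$. The setfunction~\eqref{eq:limit} vanishes on finite sets and is carried by a countable set, so it has this property only if it is zero. The next theorem shows that the limit in Theorem~\ref{thm:main} can nevertheless be chosen continuous from below, as in~\cite{BBLT}.

\begin{thm}\label{thm:below}
For every increasing submodular setfunction $\fg$ on a set-algebra $(J,\cB)$, there is an increasing submodular setfunction $\psi$ on $\cB(C)$ that is continuous from below and satisfies $\overline Q_k(\psi)=\overline Q_k(\fg)$ for all $k$.
\end{thm}

Like~\cite{BBLT}, we use an outer capacity, and compare Borel partitions with clopen ones. However, we need neither towers nor the approximation of Borel sets by compact subsets.

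We start by recording countably many partitions in the coordinates of a product space, a device used in~\cite{HLS,CLXZ}. For every $k$, choose countably many measurable maps $J\to[k]$ whose quotients are dense in $Q_k(\fg)$. List the fibers of all these maps as $S_1,S_2,\dots$, and define $f\colon J\to C$ by $f(x)=(\mathbf 1_{S_j}(x)\colon j\in\N)$. A clopen set $H\subseteq C$ depends on finitely many coordinates, so $f^{-1}(H)\in\cB$. Hence $\psi_0(H)=\fg(f^{-1}(H))$ is an increasing submodular setfunction on the clopen sets, with $Q_k(\psi_0)\subseteq Q_k(\fg)$. Each chosen map is determined by finitely many coordinates of $f$, so it equals $G\circ f$ for a continuous $G\colon C\to[k]$. It follows that
\begin{equation}\label{eq:clopen}
\overline Q_k(\psi_0)=\overline Q_k(\fg)\qquad(k\in\N).
\end{equation}
For open sets $U$, and then for Borel sets $X$, define
\[
\psi(U)=\sup\{\psi_0(H)\mid H\subseteq U,\ H\text{ clopen}\},\qquad
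\psi(X)=\inf\{\psi(U)\mid U\supseteq X,\ U\text{ open}\}.
\]
By monotonicity, the two formulas agree on open sets, and $\psi$ is an increasing extension of $\psi_0$. The following lemma is classical~\cite{Choquet}; we include its usual proof.

\begin{lem}[Choquet]\label{lem:outer}
The setfunction $\psi$ is submodular and continuous from below.
\end{lem}

\begin{proof}
A clopen subset of an increasing union of open sets lies in one of them, by compactness. So $\psi$ is continuous from below along open sets. Every open set is the union of an increasing sequence of clopen sets, so submodularity passes from clopen sets to open sets. Taking infima extends it to Borel sets.

Let $\emptyset=X_0\subseteq X_1\subseteq\dots$ be Borel sets and $\eps>0$. For $n\in\N$, choose an open $U_n\supseteq X_n$ with $\psi(U_n)\le\psi(X_n)+\eps2^{-n}$. Put $W_0=\emptyset$ and $W_n=W_{n-1}\cup U_n$. Since $X_{n-1}\subseteq W_{n-1}\cap U_n$, submodularity gives
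\[
\psi(W_n)-\psi(X_n)\le\psi(W_{n-1})-\psi(X_{n-1})+\eps2^{-n}.
\]
So $\psi(W_n)\le\psi(X_n)+\eps$ for all $n$, and $\psi(\cup_nX_n)\le\psi(\cup_nW_n)=\lim_n\psi(W_n)\le\lim_n\psi(X_n)+\eps$. Let $\eps\to0$; the opposite inequality holds by monotonicity.
\end{proof}

In place of capacitability we use an elementary statement in the spirit of the pseudo-Lusin theorems of nonadditive measure theory; see, e.g.,~\cite{Lusin}. We do not ask that the exceptional set have small value, only that deleting it have little effect on finitely many given sets.

\begin{lem}\label{lem:lusin}
Let $B_1,\dots,B_m\in\cB(C)$, let $\cX\subseteq\cB(C)$ be finite, and let $\eps>0$. Then there are clopen sets $H_1,\dots,H_m$ such that $D=\cup_{i=1}^m(B_i\triangle H_i)$ satisfies
\[
\psi(X\setminus D)\ge\psi(X)-\eps\qquad(X\in\cX).
\]
\end{lem}

\begin{proof}
Call a Borel set $B$ \emph{good} if the assertion holds for $m=1$ and $B_1=B$, whatever $\cX$ and $\eps$ are. The assertion holds for any good sets $B_1,\dots,B_m$: choose the $H_i$ one at a time with error $\eps/m$, and after choosing $H_i$ replace each $X\in\cX$ by $X\setminus(B_i\triangle H_i)$. So it suffices to show that all Borel sets are good.

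Clopen sets are good, and so are complements of good sets. It remains to consider a countable union $B=\cup_iB_i$ of good sets. The sets $R_m=B\setminus(B_1\cup\dots\cup B_m)$ decrease to $\emptyset$. By continuity from below, there is an $m$ with $\psi(X\setminus R_m)\ge\psi(X)-\eps/2$ for all $X\in\cX$. Apply the assertion to $B_1,\dots,B_m$, the sets $X\setminus R_m$, and $\eps/2$. The clopen set $H=H_1\cup\dots\cup H_m$ satisfies $B\triangle H\subseteq R_m\cup D$, so $\psi(X\setminus(B\triangle H))\ge\psi(X)-\eps$ for all $X\in\cX$. Thus $B$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
We have $Q_k(\psi_0)\subseteq Q_k(\psi)$. By~\eqref{eq:clopen} and Lemma~\ref{lem:outer}, it remains to prove $Q_k(\psi)\subseteq\overline Q_k(\psi_0)$. Let $F\colon C\to[k]$ be a Borel map with fibers $B_1,\dots,B_k$, and let $\eps>0$. For $I\subseteq[k]$ write $B_I=\cup_{i\in I}B_i$, and similarly for other families indexed by $[k]$.

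For every $I$, choose an open set $O(I)\supseteq B_I$ with $\psi(O(I))\le\psi(B_I)+\eps$. The open sets $U_i=\cap_{I\ni i}O(I)$ satisfy $B_i\subseteq U_i$ and $U_I\subseteq O(I)$. Exhaust each $U_i$ by an increasing sequence of clopen sets. Going far enough in these sequences, we obtain clopen sets $L_i\subseteq U_i$ with two properties. They cover $C$, by compactness; and the sets $X_i=B_i\cap L_i$ satisfy $\psi(X_I)\ge\psi(B_I)-\eps$ for all $I$, by continuity from below.

Apply Lemma~\ref{lem:lusin} to $B_1,\dots,B_k$ and $\cX=\{X_I\mid I\subseteq[k]\}$ to get $H_1,\dots,H_k$ and $D$. Let $G(x)$ be the least $i$ with $x\in H_i\cap L_i$ if there is one, and the least $i$ with $x\in L_i$ otherwise. Then $G\colon C\to[k]$ is continuous and $G^{-1}(i)\subseteq U_i$. A point of $X_i\setminus D$ lies in $H_i\cap L_i$ and in no $H_j$ with $j\ne i$, so $G$ maps it to $i$. Therefore $X_I\setminus D\subseteq G^{-1}(I)\subseteq O(I)$, and
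\[
\psi(B_I)-2\eps\le\psi_0(G^{-1}(I))\le\psi(B_I)+\eps\qquad(I\subseteq[k]).
\]
As $\eps$ was arbitrary, $\psi\circ F^{-1}\in\overline Q_k(\psi_0)$.
\end{proof}

\end{document}
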